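\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}(2|2n)}
\newcommand{\Vq}{\widetilde{V}}
\newcommand{\ev}{\Delta^+_{\bar0}}
\newcommand{\od}{\Delta^+_{\bar1}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
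\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}

\begin{document}
\title[Type I link invariants by integration by parts]{Link invariants from
Lie superalgebras of type I by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Geer and Patureau-Mirand that typical
modules over a quantized Lie superalgebra of type I yield link invariants. A
single integration by parts shows that two ways of cutting a link give
proportional scalars, and the Hopf link gives the ratio. We also show that the
resulting multivariable invariants are integral Laurent polynomials, without
using canonical bases or quantum root vectors.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $\g$ is $\sll(m|n)$ with $m\neq n$, or $\osp$, and $r$ is its rank.

The Reshetikhin--Turaev invariant of a link vanishes as soon as one component
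carries a typical $U_h(\g)$-module. Geer and Patureau-Mirand \cite{GP} cut
such a component open and multiply the resulting scalar by an explicit ``fake
quantum dimension'' $\qd$. Their main theorem says that the product does not
depend on the cut, and from it they derive polynomial invariants with one
variable for each component. The purpose of this paper is to simplify the
proofs of both results. We begin with the known approaches.

\begin{itemize}
\item The proof in \cite{GP} finds an auxiliary typical module whose tensor
square is multiplicity free. This uses the Cauchy identity for $\sll(m|n)$
and the exterior powers of the standard $\mathfrak{sp}(2n)$-module for $\osp$.
Two circles with this color are then clasped to the given link. The method was
axiomatized in \cite{GPT}.

\item A second route goes through modified traces on projective objects
\cite{GKP1,GKP2}. One checks that typical modules are projective and that the
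projective cover of the trivial module is self-dual, and then applies a general
existence theorem. See \cite{GHKKW} for $\sll(2|1)$, and \cite{Ha,AGP,PY} for
versions at roots of unity.

\item Integrality is obtained in \cite{GP}, following L\^e \cite{Le}, from
Lusztig's canonical basis, the commutation relations of odd quantum root
vectors, and the product formula for the $R$-matrix. The recent paper
\cite{GL} also refers to L\^e's method for this point.
\end{itemize}

Here are the statements; the notation is fixed in Section~\ref{s:prel}. Links
and tangles are oriented. Let $T$ be a framed $(1,1)$-tangle colored by
topologically free $U_h(\g)$-modules of finite rank, whose open strand carries
the deformed irreducible module $\Vq(\lambda)$. Its Reshetikhin--Turaev
operator is a scalar $\br T\in\CC[[h]]$.

\begin{theo}[{\cite[Theorem 1]{GP}}]\label{T:1}
Let $L$ be a framed colored link with at least one typical color. Write $L$ as
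the closure of a $(1,1)$-tangle $T$ whose open strand has a typical color
$\Vq(\lambda)$. Then
$$F'(L)=\qd(\lambda)\br T$$
depends only on the isotopy class of $L$.
\end{theo}

Dominant weights $\lambda^c_a$ are indexed by $(c,a)\in\NN^{r-1}\times\CC$, and
$\TT_c$ denotes the set of $a$ for which $\lambda_a^c$ is typical. The Laurent
polynomial $M_1^c$ below is the denominator of $\qd$; see \eqref{E:M}.

\begin{theo}[{\cite[Theorems 2 and 3]{GP}}]\label{T:2}
Let $L$ be a link with $k$ ordered components, labeled by
$c_1,\dots,c_k\in\NN^{r-1}$, and put
$A=\ZZ[q^{\pm1},q_1^{\pm1},\dots,q_k^{\pm1}]$. There is an invariant $M(L)$,
lying in $A$ if $k\geq2$ and in $M_1^{c_1}(q,q_1)^{-1}A$ if $k=1$, with the
following property. Let $L'$ be $L$ with any framing, let $(lk_{ij})$ be its
linking matrix, and color its $i$th component by $\Vq(\lambda_i)$, where
$\lambda_i=\lambda^{c_i}_{\xi_i}$ and $\xi_i\in\TT_{c_i}$. Then
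\begin{equation}\label{E:T2}
F'(L')=q^{\sum_{i,j}lk_{ij}\br{\lambda_i,\lambda_j+2\rho}}\,
M(L)\big|_{q_i=q^{\xi_i}},\qquad q=\e^{h/2}.
\end{equation}
\end{theo}

The idea for Theorem~\ref{T:1} is as follows. The two cuts of a link, at
strands colored $V$ and $W$, are partial evaluations of one invariant bilinear
form on $\End(V)\times\End(W)$. Let $\pi_V$ and $\pi_W$ be the projections onto
the top degree. A count of weights gives an element $z\in U_h(\g)$ that sends
$\pi_V$ to a nonzero scalar, and whose antipode sends $\pi_W$ to a scalar.
Moving $z$ from one argument of the form to the other shows that the two cuts
have a ratio independent of the link. So it is enough to look at the Hopf link.
The argument is the same for both families of superalgebras. It needs no
auxiliary module, no decomposition of a tensor product, and no projective
objects.

The element $z$ is not new. Up to order it is a lift of the product of all odd
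root vectors, with which Scheunert and Zhang \cite{SZ} construct invariant
integrals on classical and quantum supergroups of type I. Lemma~\ref{L:z} is a
form of their invariance property, proved here by weights alone. For
$\sll(2|1)$, invariant vectors of $V\otimes V^*$ obtained from extreme weight
vectors are used in \cite[Theorem 4.1]{Ha}, and the leading term of the product
of odd root vectors on $V\otimes V^*$ is computed in \cite{ALV}. That integrals
govern modified traces is known for finite-dimensional Hopf algebras
\cite{BBG}. Our contribution to Theorem~\ref{T:1} is the direct passage from $z$ to
Proposition~\ref{P:key}.

For Theorem~\ref{T:2} we compute the braiding recursively from its values on a
highest weight vector, an idea familiar from \cite[Chapter 24]{Lu}. We then
test integrality at one prime of $A$ at a time, which removes the need for a
basis over $A$. The evaluation of the Hopf link (Lemma~\ref{L:Hopf}) and the
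final cancellation of denominators are those of \cite{GP}, and we include their
proofs.

\section{Preliminaries}\label{s:prel}

This section lists the background that we take from the literature.

\subsection{Lie superalgebras of type I}
The facts in this subsection are from \cite{K1,K2}; the root data are in the
Appendix. Let $e_i,f_i,h_i$ $(1\le i\le r)$ be the Chevalley generators for the
distinguished simple roots $\alpha_i$, of which only $\alpha_s$ is odd. The
Cartan subalgebra is $\h$. The invariant form on $\h^*$ satisfies
$\br{\eta,\alpha_i}=d_i\eta(h_i)$, with nonzero integers $d_i$ and $d_s=1$.

The \emph{degree} of an element of the root lattice is its coefficient of
$\alpha_s$. This gives a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$. The even part
$\g_0$ is generated by $\h$ and the $e_i,f_i$ with $i\ne s$. The odd subalgebras
$\g_{\pm1}$ are supercommutative, so the Poincar\'e--Birkhoff--Witt theorem
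reads
\begin{equation}\label{E:PBW}
U(\g)=\Lambda(\g_{-1})\,\Lambda(\g_1)\,U(\g_0)
=\Lambda(\g_{-1})\,U(\g_0)\,\Lambda(\g_1),
\end{equation}
and likewise with $\g_1$ and $\g_{-1}$ exchanged.

Let $\ev$ and $\od$ be the sets of even and odd positive roots, with half sums
$\rho_0$ and $\rho_1$. Put
$$\rho=\rho_0-\rho_1,\qquad \sigma=2\rho_1,\qquad N=|\od|=\deg\sigma .$$
The weight $\rho_1$ is orthogonal to the even roots, and
$\br{2\rho,\alpha_i}=\br{\alpha_i,\alpha_i}\in2\ZZ$.

Let $V(\lambda)$ be the irreducible module with an even highest weight vector
of weight $\lambda$. It is finite-dimensional exactly when $\lambda$ is
\emph{dominant}, that is, $\lambda(h_i)\in\NN$ for $i\neq s$. We write
$\lambda=\lambda_a^c$, where $c$ lists these integers and $a=\lambda(h_s)$. A
dominant weight is \emph{typical} if $\br{\lambda+\rho,\alpha}\ne0$ for all
$\alpha\in\od$.

Let $L_0'$ and $L_1'$ be the products of $\e^{\alpha/2}-\e^{-\alpha/2}$ over
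$\ev$ and $\od$. Let $\chi_0(\lambda)$ be the character of the irreducible
$\g_0$-module of highest weight $\lambda$, and $\mathcal W$ the Weyl group of
$\g_0$. For typical $\lambda$, Kac's character formulas \cite{K2}, combined
with Weyl's, are
\begin{align}
\sch V(\lambda)&=\frac{L_1'}{L_0'}\sum_{w\in\mathcal W}\epsilon(w)
\e^{w(\lambda+\rho)}=\chi_0(\lambda)\prod_{\alpha\in\od}(1-\e^{-\alpha}),
\label{E:sch}\\
\ch V(\lambda)&=\chi_0(\lambda)\prod_{\alpha\in\od}(1+\e^{-\alpha}).
\label{E:ch}
\end{align}

Set $q^t=\e^{th/2}\in\CC[[h]]$. For $\beta\in\h^*$ let $\varphi_\beta$ be the
ring homomorphism $\e^\eta\mapsto q^{2\br{\eta,\beta}}$. The fake quantum
dimension of a typical weight is
\begin{equation}\label{E:d}
\qd(\lambda)=\frac{\varphi_{\lambda+\rho}(L_0')}
{\varphi_{\lambda+\rho}(L_1')\,\varphi_\rho(L_0')}\in\CC((h)).
\end{equation}

\subsection{The quantization $U_h(\g)$}
The $h$-adic Hopf superalgebra $U=U_h(\g)$ of \cite{KT,Y} has generators
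$E_i,F_i,h_i$ that lift $e_i,f_i,h_i$, and $U/hU=U(\g)$. The elements $E_i$ and
$F_i$ have weights $\alpha_i$ and $-\alpha_i$. With $K_i=q^{d_ih_i}$, one has
$$[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q^{d_i}-q^{-d_i}},\qquad
\begin{aligned}
\Delta(E_i)&=E_i\otimes1+K_i^{-1}\otimes E_i,& S(E_i)&=-K_iE_i,\\
\Delta(F_i)&=F_i\otimes K_i+1\otimes F_i,& S(F_i)&=-F_iK_i^{-1}.
\end{aligned}$$

The topologically free $U$-modules of finite rank form a ribbon category $\M$
\cite{G1}, so the Reshetikhin--Turaev functor \cite{Tu} is defined on
$\M$-colored framed tangles. The braiding $c$ is the $R$-matrix followed by the
signed flip. We need only the shape of $R$ \cite{KT,Y}: for weight vectors
$u,u'$ of weights $\eta,\eta'$,
\begin{equation}\label{E:R}
R(u\otimes u')=q^{\br{\eta,\eta'}}\,\check R(u\otimes u'),
\end{equation}
where $\check R-1$ is a sum of terms $X\otimes Y$, with $X$ a nonempty product
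of $E_i$'s and $Y$ a multiple of a product of $F_i$'s of the opposite weight.

Each finite-dimensional $V(\lambda)$ is the reduction modulo $h$ of a weight
module $V=\Vq(\lambda)$ in $\M$ \cite{G2}, called typical if $\lambda$ is. Its
highest and lowest weight spaces have rank one. By Nakayama's lemma, the first
generates $V$ under the $F_i$ and the second generates $V$ under the $E_i$.
Hence:
\begin{equation}\label{E:Schur}
\parbox{0.82\textwidth}{a weight-preserving linear map $V\to V$ that commutes
with all the $F_i$, or with all the $E_i$, is a scalar.}
\end{equation}

We identify $V\otimes V^*$ with the space $\End(V)$ of all $\CC[[h]]$-linear
maps, and denote the action of $U$ on it by a dot. The cup
$b_V:\CC[[h]]\to V\otimes V^*$ sends $1$ to $\Id_V$. The cap
$V\otimes V^*\to\CC[[h]]$ is the quantum supertrace $\tr_q$, in which a basis
vector $u$ of weight $\eta$ is counted with the factor
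$(-1)^{\bar u}q^{2\br{\eta,\rho}}$. If $\phi\in\End(V)$ has weight zero, then it
is even, and the formulas for $\Delta$ and $S$ give
\begin{equation}\label{E:ad}
E_i\cdot\phi=E_i\phi-\phi E_i,\qquad F_i\cdot\phi=(F_i\phi-\phi F_i)K_i^{-1}.
\end{equation}

\section{Proof of Theorem \ref{T:1}}

\begin{lem}\label{L:wt}
Let $u$ be a vector of weight $\nu$ in a weight module of $\M$, killed by $E_i$
and $F_i$ for all $i\ne s$. Then each weight of $Uu$ is $\nu+\beta$, where
$\beta=\pm\sigma$ or $|\deg\beta|<N$.
\end{lem}

\begin{proof}
The submodule $Uu$ is a weight module, free of finite rank over $\CC[[h]]$, so
it has the same weights as the $\g$-module $Uu/hUu$. The latter is generated by
a $\g_0$-stable line. By \eqref{E:PBW}, its weights are $\nu+\beta$ with $\beta$
a sum of distinct odd roots. Such a sum has $|\deg\beta|<N$ unless it consists
of exactly the positive odd roots, or exactly the negative ones.
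\end{proof}

For $V=\Vq(\lambda)$, let $V^j$ be the sum of the weight spaces $V_\eta$ with
$\deg(\eta-\lambda)=j$. Let $\pi_V\in\End(V)$ be the projection onto the top
piece $V^0$. The constant term of $\tr_q(\pi_V)$ is the rank of $V^0$, so
$\tr_q(\pi_V)\neq0$.

\begin{lem}\label{L:z}
Let $V=\Vq(\lambda)$.
\begin{enumerate}
\item If $x,y\in U$ have weights $\sigma$ and $-\sigma$, then $(yx)\cdot\pi_V$
and $(xy)\cdot\pi_V$ are scalars.
\item If $\lambda$ is typical, then $x$ and $y$ can be chosen so that
$(yx)\cdot\pi_V\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\pi=\pi_V$.

(1) For $i\ne s$, the operators $E_i$ and $F_i$ commute with $\pi$, so they kill
it by \eqref{E:ad}. By Lemma~\ref{L:wt}, $\sigma\pm\alpha_i$ is not a weight of
$U\cdot\pi$ for these $i$, so they also kill $u=x\cdot\pi$. Now apply
Lemma~\ref{L:wt} to $u$, which has weight $\sigma$. It shows that every nonzero
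weight of $U\cdot u$ has positive degree. In particular no $-\alpha_i$ is a
weight, so every $F_i$ kills the weight zero element $y\cdot u$. By
\eqref{E:ad} and \eqref{E:Schur}, $y\cdot u$ is a scalar. For $(xy)\cdot\pi$,
exchange $E_i$ with $F_i$ and $\sigma$ with $-\sigma$.

(2) Let $x$ lift the product of the $N$ root vectors of $\g_1$, and let $y$ lift
the product of those of $\g_{-1}$. It suffices to work modulo $h$, where $\g$
acts on $\End(V)$ by supercommutators. For $e\in\g_1$ we have $e\pi=0$, whence
$x\cdot\pi=\pm\pi x$. For $f\in\g_{-1}$ we have $\pi f=0$, whence
$\pi\circ(y\cdot\phi)=\pm\pi\phi y$ for homogeneous $\phi$. Therefore
$$\pi\circ\big((yx)\cdot\pi\big)=\pm\,\pi xy .$$
By \eqref{E:PBW}, $V=\Lambda(\g_{-1})V^0$. So $V^{-N}=yV^0$, and this space is
$\g_0$-stable and killed by $\g_{-1}$. It is nonzero, because $\lambda-\sigma$
is a weight by \eqref{E:ch}. As $V$ is irreducible,
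$V=\Lambda(\g_1)V^{-N}$. Thus $V^0=xV^{-N}=xyV^0$, and $\pi xy\ne0$.
\end{proof}

If $p$ is a point of a framed link, let $T_p$ be the $(1,1)$-tangle obtained by
cutting at $p$. As usual, its isotopy class is determined by that of the marked
link, and every $(1,1)$-tangle arises in this way from its closure.

\begin{prop}\label{P:key}
Let $V=\Vq(\lambda)$ be typical and let $W=\Vq(\mu)$. There is
$\kappa\in\CC((h))$, depending only on $V$ and $W$, such that
$$\br{T_{p'}}=\kappa\,\br{T_p}$$
for every framed $\M$-colored link and any two distinct points $p$, $p'$ on it,
colored $V$ and $W$ respectively.
\end{prop}

\begin{proof}
Pull small arcs around $p$ and $p'$ to the bottom of the diagram, where they
form two cups $b_V$ and $b_W$ side by side. The rest of the diagram defines a
morphism
$$B:\End(V)\otimes\End(W)\to\CC[[h]].$$
Putting back only the second cup gives $T_p$ with its upper end bent down, and
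putting back only the first gives $T_{p'}$ in the same way. Hence
$$B(\phi\otimes\Id_W)=\br{T_p}\tr_q(\phi),\qquad
B(\Id_V\otimes\psi)=\br{T_{p'}}\tr_q(\psi).$$

By Lemma~\ref{L:z}(2) there is $z=yx$ with $z\cdot\pi_V=a\Id_V$ and $a\ne0$. The
antipode preserves weights and $S(z)=\pm S(x)S(y)$, so Lemma~\ref{L:z}(1) gives
$S(z)\cdot\pi_W=b\Id_W$ for some $b$. Since $B$ is $U$-invariant and
$z\otimes1=\sum\Delta(z_{(1)})\big(1\otimes S(z_{(2)})\big)$, we can integrate
by parts:
$$a\br{T_{p'}}\tr_q(\pi_W)=B(z\cdot\pi_V\otimes\pi_W)
=B\big(\pi_V\otimes S(z)\cdot\pi_W\big)=b\br{T_p}\tr_q(\pi_V).$$
Take $\kappa=b\tr_q(\pi_V)/\big(a\tr_q(\pi_W)\big)$.
\end{proof}

To find $\kappa$ we need one example. Let $H(\lambda,\mu)$ be the scalar of the
positive Hopf link colored by $V=\Vq(\lambda)$ and $W=\Vq(\mu)$, cut at the
component colored $V$.

\begin{lem}\label{L:Hopf}
If $\lambda$ and $\mu$ are typical, then $H(\lambda,\mu)\neq0$ and
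$\qd(\lambda)H(\lambda,\mu)=\qd(\mu)H(\mu,\lambda)$.
\end{lem}

\begin{proof}
Let $v$ be the highest weight vector of $V$, and let $u\in W$ have weight
$\eta$. As the $E_i$ kill $v$, equation \eqref{E:R} gives
\begin{equation}\label{E:hw}
c_{V,W}(v\otimes u)=q^{\br{\lambda,\eta}}\,u\otimes v.
\end{equation}
Applying \eqref{E:R} again, $c_{W,V}c_{V,W}(v\otimes u)$ is
$q^{2\br{\lambda,\eta}}v\otimes u$ plus terms whose $W$-factor has weight
different from $\eta$. These terms do not contribute to the quantum supertrace
over $W$. So
$$H(\lambda,\mu)=\varphi_{\lambda+\rho}\big(\sch V(\mu)\big).$$
Use the second expression in \eqref{E:sch}. The series
$\varphi_{\lambda+\rho}(\chi_0(\mu))$ has a positive constant term, and the
factors $1-q^{-2\br{\lambda+\rho,\alpha}}$ are nonzero since $\lambda$ is
typical. Thus $H(\lambda,\mu)\ne0$. The first expression in \eqref{E:sch} gives
$$\qd(\lambda)H(\lambda,\mu)=\varphi_\rho(L_0')^{-1}\sum_{w\in\mathcal W}
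\epsilon(w)\,q^{2\br{w(\mu+\rho),\lambda+\rho}},$$
which is symmetric in $\lambda$ and $\mu$ because the form is
$\mathcal W$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Two presentations of $L$ give two points $p$ and $p'$, which we may take
distinct, with typical colors $\Vq(\lambda)$ and $\Vq(\mu)$.
Proposition~\ref{P:key} applied to the Hopf link gives
$H(\mu,\lambda)=\kappa H(\lambda,\mu)$. By Lemma~\ref{L:Hopf},
$\qd(\mu)\kappa=\qd(\lambda)$. The same proposition applied to $L$ now gives
$\qd(\mu)\br{T_{p'}}=\qd(\lambda)\br{T_p}$.
\end{proof}

\begin{rk}
The proof uses only that $B$ is a morphism, so it applies equally to closed
ribbon graphs with coupons. It also covers typical modules with an odd highest
weight vector, for which $\sch$ and $\qd$ both change sign.
\end{rk}

\section{The multivariable invariant}

We first write $\qd$ in Laurent form. For $\beta$ in the root lattice,
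\begin{equation}\label{E:int}
\br{\lambda^c_a,\beta}=a\deg\beta+\br{\lambda_0^c,\beta},\qquad
\br{\lambda_0^c,\beta}\in\ZZ,\qquad \br{\rho,\beta}\in\ZZ .
\end{equation}
Put $n^c_\alpha=\br{\lambda_0^c+\rho,\alpha}$. Then \eqref{E:d} becomes
$\qd(\lambda_a^c)=M_0^c(q)/M_1^c(q,q^a)$, where
\begin{equation}\label{E:M}
M_0^c(q)=\prod_{\alpha\in\ev}
\frac{q^{n^c_\alpha}-q^{-n^c_\alpha}}{q^{n^0_\alpha}-q^{-n^0_\alpha}},\qquad
M_1^c(q,t)=\prod_{\alpha\in\od}\big(tq^{n^c_\alpha}-t^{-1}q^{-n^c_\alpha}\big).
\end{equation}
By Weyl's formula, $M_0^c(q)=\varphi_{\rho_0}(\chi_0(\lambda^c_0))$, and this
lies in $\ZZ[q^{\pm1}]$.

Fix $L$ and $c_1,\dots,c_k$ as in Theorem~\ref{T:2}, and let $\xi$ range over
$\TT=\TT_{c_1}\times\dots\times\TT_{c_k}$. Put
$A'=\QQ(q)[q_1^{\pm1},\dots,q_k^{\pm1}]$. The \emph{value at $\xi$} of an
element of $A'$ is its image in $\CC((h))$ under $q\mapsto\e^{h/2}$,
$q_i\mapsto q^{\xi_i}$. Fix a point $\xi^*$ such that
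$1,\xi^*_1,\dots,\xi_k^*$ are linearly independent over $\QQ$. Its coordinates
are not integers, so it lies in $\TT$. Evaluation at $\xi^*$ is injective,
because distinct exponentials are linearly independent.

Let $V_i=\Vq(\lambda_i)[h^{-1}]$, a vector space over $\CC((h))$ with highest
weight vector $v_i$. By \eqref{E:ch}, its dimension does not depend on
$\xi\in\TT$. Normalize the braidings by
$$C_{ij}=q^{-\br{\lambda_i,\lambda_j}}c_{V_i,V_j}.$$
Present $L$ as a closed braid, with the blackboard framing, and let $T$ be the
tangle obtained by closing every strand but the first. Counting crossings gives
\begin{equation}\label{E:P}
\br T=q^{\sum_{i,j}lk_{ij}\br{\lambda_i,\lambda_j}}\,P(\xi),
\end{equation}
where $P(\xi)$ is computed with the $C_{ij}^{\pm1}$ in place of the braidings.
In weight bases, $P(\xi)$ is a sum of products of entries of the
$C_{ij}^{\pm1}$ and of factors $\pm q^{\br{\eta,2\rho}}$.

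An \emph{$F$-word} is a monomial in $F_1,\dots,F_r$, possibly empty, and
\emph{$E$-words} are defined similarly. A tuple
$\mathcal B=(\mathcal B_1,\dots,\mathcal B_k)$ of sets of $F$-words is a
\emph{word basis at $\xi$} if $(fv_i)_{f\in\mathcal B_i}$ is a basis of $V_i$
for each $i$.

\begin{lem}\label{L:rec}
For each $\mathcal B$ there is a polynomial with coefficients in $A$, independent
of $\xi$, that expresses $P(\xi)$ in terms of the matrix entries of
$F_1,\dots,F_r$ on $V_1,\dots,V_k$ whenever $\mathcal B$ is a word basis at
$\xi$.
\end{lem}

\begin{proof}
Let $u\in V_i$ and $u'\in V_j$ be obtained by applying $F$-words to $v_i$ and
$v_j$, and let $\eta$ and $\eta'$ be their weights. Write $C=C_{ij}$. By
\eqref{E:hw},
$$C(v_i\otimes u')=q^{\br{\lambda_i,\eta'-\lambda_j}}u'\otimes v_i,\qquad
C^{-1}(u'\otimes v_i)=q^{-\br{\lambda_i,\eta'-\lambda_j}}v_i\otimes u'.$$
Since $C$ commutes with $\Delta(F_l)=F_l\otimes K_l+1\otimes F_l$,
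\begin{align*}
q^{\br{\eta',\alpha_l}}\,C(F_lu\otimes u')
&=\Delta(F_l)\,C(u\otimes u')-(-1)^{\bar F_l\bar u}\,C(u\otimes F_lu'),\\
(-1)^{\bar F_l\bar u'}\,C^{-1}(u'\otimes F_lu)
&=\Delta(F_l)\,C^{-1}(u'\otimes u)-q^{\br{\eta,\alpha_l}}\,C^{-1}(F_lu'\otimes u).
\end{align*}
By \eqref{E:int}, these powers of $q$, and the factors $q^{\br{\eta,2\rho}}$, are
values of monomials of $A$ that depend only on the words. Induction on the
length of the word defining $u$ therefore gives polynomial formulas of the
required kind for all entries of $C^{\pm1}$, and so for $P(\xi)$.
\end{proof}

\begin{lem}\label{L:P}
There is $P\in A$ whose value at every $\xi\in\TT$ is $P(\xi)$.
\end{lem}

\begin{proof}
For an $E$-word $e$ and $u\in V_i$, let $(e|u)$ be the coefficient of $v_i$ in
$eu$. The functionals $(e|\cdot)$ span $V_i^*$. Indeed, their reductions modulo
$h$ span $V(\lambda_i)^*$, as $V(\lambda_i)$ is irreducible. For an $F$-word
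$f$, moving each $E_l$ to the right shows that $(e|fv_i)$ is the value at $\xi$
of an element $g_i(e,f)\in A'$ that does not depend on $\xi$.

\emph{Step 1: the point $\xi^*$.} Use $\xi^*$ to view $\Frac A$ as a subfield of
$\CC((h))$. A family of vectors $fv_i$ is linearly independent over $\Frac A$ if
and only if it is so over $\CC((h))$: both conditions say that the corresponding
columns of the matrix $g_i$ are independent.

Let $\varpi$ be a prime element of $A$, and let $\mathcal O=A_{(\varpi)}$, a
discrete valuation ring. The $\mathcal O$-span of all the vectors $fv_i$ is
torsion free, and it is finitely generated because long words act by zero. So it
is free. As $\mathcal O$ is local, a basis can be chosen among the generators.
This gives a word basis at $\xi^*$ in which every $F_l$ has entries in
$\mathcal O$. By Lemma~\ref{L:rec}, $P(\xi^*)\in\mathcal O$. Since $A$ is a
unique factorization domain, it is the intersection of the rings $A_{(\varpi)}$.
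Hence $P(\xi^*)$ is the value of a unique $P\in A$.

\emph{Step 2: any $\xi\in\TT$.} Choose a word basis $\mathcal B$ at $\xi$. For
each $i$, choose $\dim V_i$ $E$-words such that the square matrix
$G_i=(g_i(e,f))$, with $e$ among them and $f\in\mathcal B_i$, is invertible at
$\xi$. Then $D=\prod_i\det G_i$ is a nonzero element of $A'$, so it does not
vanish at $\xi^*$ either. As $\dim V_i$ is constant on $\TT$, $\mathcal B$ is a
word basis at $\xi^*$ too. At both points the matrix of $F_l$ on $V_i$ is the
value of $G_i^{-1}\big(g_i(e,F_lf)\big)$. By Lemma~\ref{L:rec}, $P(\xi)$ and
$P(\xi^*)$ are therefore values of one element of $A'[D^{-1}]$. Evaluation at
$\xi^*$ is injective, so this element is $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
First let $L'$ have the blackboard framing of the closed braid. By conjugating
the braid, we can put its first strand on any component $t$. Let $P_t\in A$ be
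the polynomial that Lemma~\ref{L:P} then provides. By \eqref{E:M} and
\eqref{E:P}, for all $\xi\in\TT$,
$$F'(L')=q^{\sum_{i,j}lk_{ij}\br{\lambda_i,\lambda_j}}\,
Q_t\big|_{q_i=q^{\xi_i}},\qquad
Q_t=\frac{M_0^{c_t}(q)\,P_t}{M_1^{c_t}(q,q_t)}.$$

Suppose $k\ge2$. Theorem~\ref{T:1} at $\xi^*$ gives $Q_1=Q_2$. A common factor
of $M_1^{c_1}(q,q_1)$ and $M_1^{c_2}(q,q_2)$ lies, up to a unit, in
$\ZZ[q^{\pm1}]$. It then divides the leading coefficient of $M_1^{c_1}$ in
$q_1$, which is a power of $q$. So the two denominators are coprime, and
$Q_1\in A$.

For any $k$, equation \eqref{E:int} shows that
$q^{-\sum_{i,j}lk_{ij}\br{\lambda_i,2\rho}}$ is the value of a monomial of $A$.
Let $M(L)$ be $Q_1$ times this monomial. It lies in the stated set, and
\eqref{E:T2} holds for the chosen framing.

Closing one strand of $c_{V_i,V_i}$ and using \eqref{E:hw} shows that the twist
acts on $V_i$ by $q^{\br{\lambda_i,\lambda_i+2\rho}}$. A change of framing thus
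multiplies both sides of \eqref{E:T2} by the same factor, so \eqref{E:T2} holds
for every framing. Finally, \eqref{E:T2} at $\xi^*$ determines $M(L)$ from $F'$.
Hence $M(L)$ is an invariant of $L$.
\end{proof}

\section*{Appendix}

For reference we give the root data. The vectors $\epsilon_i$ and $\delta_j$ are
mutually orthogonal, with $\br{\epsilon_i,\epsilon_i}=1$ and
$\br{\delta_j,\delta_j}=-1$.

\subsection*{The $\sll(m|n)$ case}
Here $r=m+n-1$ and $s=m$. The simple roots are, in order, the
$\epsilon_i-\epsilon_{i+1}$, then $\epsilon_m-\delta_1$, then the
$\delta_j-\delta_{j+1}$. One has $d_i=1$ for $i\le m$ and $d_i=-1$ for $i>m$.
The odd positive roots are the $\epsilon_i-\delta_j$, so $N=mn$ and
$\sigma=n\sum\epsilon_i-m\sum\delta_j$.

\subsection*{The $\osp$ case}
Here $r=n+1$ and $s=1$. The simple roots are $\epsilon_1-\delta_1$, the
$\delta_j-\delta_{j+1}$, and $2\delta_n$. One has $d_1=1$, $d_i=-1$ for
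$2\le i\le n$, and $d_{n+1}=-2$. The odd positive roots are the
$\epsilon_1\pm\delta_j$, so $N=2n$ and $\sigma=2n\epsilon_1$.

\end{document}
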